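\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\qmin}{\underline{q}}
\newcommand{\qmax}{\overline{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large \textbf{The Sets of Subsequential Limit Laws of Normed Sums\\[2pt]
and Self-normalized Sums}}
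\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Let $S_n$ be the partial sums of i.i.d.\ random vectors in $\R^d$, and form the
set of all full types of laws to which $A_nS_n-b_n$ converges along some
subsequence, for some matrices $A_n$ and vectors $b_n$. We determine which sets
arise in this way. For $d=1$ the question goes back to Doeblin's memoir of 1940.
A set of full infinitely divisible types arises if and only if it is closed, is
invariant under convolution powers, and has no proper compact repeller. The
non-empty compact ones correspond exactly to the Feller class. We also decide
when one domain of partial attraction is contained in another, and we find all
possible sets of limit laws of $\sum X_iY_i/\sum Y_i$ for weights in the centered
Feller class.

\textit{Keywords:} Partial attraction; Feller class; matrix normalization; chain
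transitivity; self-normalized sums.

\textit{AMS Subject Classification:} MSC 60F05; MSC 60E07; MSC 37B20.
\end{abstract}

\section{Introduction}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ random vectors in $\R^d$ with law $F$, and put
$S_n=Z_1+\dots+Z_n$. A law is \textit{full} if no affine hyperplane carries it.
Write $\G$ for the group of $d\times d$ matrices with positive determinant. Two
laws have the same \textit{type} if one is the image of the other under
$x\mapsto Ax+b$ with $A\in\G$. (Everything below also holds, with the same
proofs, for the group of all invertible matrices.) The \textit{limit set}
$\cL(F)$ consists of the types of all full laws $\mu$ such that
\[
A_kS_{n_k}-b_k\overset{\mathrm{D}}{\longrightarrow}\mu
\quad\text{for some } n_k\to\infty,\ A_k\in\G,\ b_k\in\R^d .
\]
If $y\in\cL(F)$, then $F$ is said to lie in the \textit{domain of partial
attraction} of $y$. The law $F$ is in the \textit{Feller class} if, for suitable
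$A_n$ and $b_n$, the whole sequence $A_nS_n-b_n$ is tight and has only full limit
laws.

On the line the basic facts are classical; see \cite[\S37]{GK}. Khinchin proved
that the members of limit sets are exactly the non-degenerate infinitely
divisible types. Gnedenko showed that a limit set with one element consists of a
stable type, and that a limit set containing a non-stable type is uncountable.
Doeblin \cite{Doeblin} took the set $\cL(F)$ itself as the object of study, and
constructed universal laws, for which it contains every non-degenerate infinitely
divisible type. (For the history of his work see \cite{BY}.) We refer to the
following question as \textit{Doeblin's problem}: which sets of types are limit
sets?

Later work settled parts of it. Feller \cite{Feller} characterized the class
named after him, and Pruitt \cite{Pruitt} found the individual laws that occur as
limits in this class. Jain and Orey \cite{JO} described the subsequences along
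which $S_n$ is stochastically compact, and proved that $F$ is in a domain of
attraction when $\cL(F)$ is a single type. Cs\"org\H{o} \cite{Cs} developed the
theory by quantile methods. For matrix normalization see Griffin \cite{Griffin}
and Meerschaert and Scheffler \cite{MS}. We know of no published solution of the
problem, even for $d=1$ and within the Feller class.

The same question underlies the theory of the self-normalized sums
\[
T_n=\sum_{i=1}^nX_iY_i\Big/\sum_{i=1}^nY_i ,
\]
where the $Y_i\ge0$ are i.i.d., and the $X_i$ are i.i.d., integrable and
independent of the $Y_i$. Convergence along the full sequence is the subject of a
conjecture of Breiman \cite{Brei}; see \cite{MZ,KM16}, and see \cite{Pav} for
recent subsequential results and a report of a proof announced by Lenzi. We do
not treat that conjecture. Our starting point is the theorem of Kevei and Mason
\cite{KM} that all subsequential limits of $T_n$ are continuous, for every
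non-degenerate $X_1$, exactly when $Y_1$ is in the centered Feller class. They
express each such limit through a subsequential limit of $\sum Y_i/a_n$. To learn
which of these limits can occur together, one has to solve Doeblin's problem.

Let $\cT$ be the space of full infinitely divisible types, where $y_k\to y$ means
that suitable laws of these types converge weakly. If $y$ is the type of $\mu$
and $t>0$, let $y^t$ be the type of $\mu^{*t}$. A set is \textit{invariant} if it
contains all powers $y^t$, $t>0$, of each of its members. Our main result is the
following.

\begin{theorem}\label{main}
Let $d\ge1$. A set $\cE$ of full types equals $\cL(F)$ for some law $F$ on $\R^d$
if and only if
\begin{itemize}
\item[(i)] $\cE$ is a closed subset of $\cT$;
\item[(ii)] $\cE$ is invariant;
\item[(iii)] whenever $\cR$ is compact and invariant and
$\emptyset\ne\cR\subsetneq\cE$, every neighborhood of $\cR$ contains
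$\{y^t:t\ge1\}$ for some $y\in\cE\setminus\cR$.
\end{itemize}
\end{theorem}

In the language of dynamics, (iii) says that $\cE$ has no proper compact
repeller. Several of our tools come from that subject. Compact $\omega$-limit
sets were characterized through chain recurrence and shadowing by Bowen
\cite{Bowen} and by Franke and Selgrade \cite{FS}, and the link between chains
and repellers is due to Conley \cite{Conley}. Azarin and Giner obtained an analogous
description of the limit sets of subharmonic functions; see \cite{Azarin}. Menon
and Pego \cite{MP} treated the scaling of L\'evy measures as a shift-like flow,
with a shadowing property, in their work on coagulation.

These results do not apply to $\cT$, which is neither locally compact nor
metrizable. Moreover, $S_n$ may have no full limit at all over long stretches of
time. The proof needs two constructions: a shadowing lemma for matrix normalized
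convolution powers (Lemma \ref{shadow}), and a way to pass through such stretches
without creating unwanted limits (Proposition \ref{mask}).

Subsection 1.1 fixes notation and subsection 1.2 states the remaining results.
Section 2 contains the proofs. The appendix reduces i.i.d.\ sums to convolution
semigroups.

\subsection{Some notation}

A \textit{pair} $\xi=(a,\nu)$ consists of a positive semidefinite matrix $a$ and
a L\'evy measure $\nu$ on $\R^d\setminus\{0\}$. We identify $\nu$ with $(0,\nu)$.
With $u'$ denoting the transpose, let $\mu_\xi$ be the law with characteristic
exponent
\[
\psi_\xi(u)=-\tfrac12u'au+\int\Big(e^{\ii u'x}-1-\frac{\ii u'x}{1+|x|^2}\Big)\nu(\dd x).
\]
For a number $t>0$ and a matrix $A\in\G$ put $t\xi=(ta,t\nu)$ and
$A\xi=(AaA',\nu\circ A^{-1})$. Thus numbers change time and matrices change space.

Pairs carry the separable metric topology of weak convergence of the laws
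$\mu_\xi$. By \cite[Theorem 8.7]{Sato}, $\xi_k\to\xi$ as soon as translates of
$\mu_{\xi_k}$ converge to a translate of $\mu_\xi$, and $\xi_k\to\xi$ is
equivalent to
\[
\tr(a_kQ)+\int f\,\dd\nu_k\to\tr(aQ)+\int f\,\dd\nu
\]
for all bounded continuous $f$ of the form $f(x)=x'Qx+o(|x|^2)$ at $0$. The map
$(t,A,\xi,\eta)\mapsto tA\xi+\eta$ is continuous.

We call $\xi$ full if $\mu_\xi$ is, and then write $[\xi]$ for the type of
$\mu_\xi$. So $\cT$ is the quotient of the set of full pairs by $\G$. The
quotient map is open. Hence $\cT$ is second countable, its convergent sequences
are the ones described above, and $[\xi]^t=[t\xi]$ is jointly continuous. For
$z\in\cT$ let $\omega(z)$ be the set of all limits of sequences $z^{t_k}$ with
$t_k\to\infty$. This set is closed and invariant.

Given a metric $\rho$ and numbers $\tau>1$, $\varepsilon>0$, a
\textit{$(\tau,\varepsilon)$-chain} is a sequence $y_0,\dots,y_n$, $n\ge1$, with
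$\rho(y_j^\tau,y_{j+1})<\varepsilon$ for $j<n$. Compact invariant subsets of $\cT$
are metrizable (Lemmas \ref{top} and \ref{gap}). Such a set is \textit{chain
transitive} if, for all $\tau$ and $\varepsilon$, a $(\tau,\varepsilon)$-chain in
the set leads from any of its points to any other. This does not depend on the
metric.

\subsection{Further results}

We first identify the Feller class.

\begin{theorem}\label{feller}
(a) A law $F$ on $\R^d$ is in the Feller class if and only if $\cL(F)$ is
non-empty and compact.

(b) The limit sets of laws in the Feller class are exactly the non-empty,
compact, invariant, chain transitive subsets of $\cT$.
\end{theorem}

The next corollary extends the theorem of Jain and Orey to every dimension.

\begin{corollary}\label{card}
A limit set is empty, has one element, or has the cardinality of the continuum.
If it has one element, then $A_nS_n-b_n$ converges to a full law along the whole
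sequence for suitable $A_n$ and $b_n$.
\end{corollary}

The types with $y^t=y$ for all $t$ are the operator stable ones, which for $d=1$
are the stable ones.

\begin{corollary}\label{stable}
A non-empty closed set of operator stable types is a limit set if and only if it
is compact and connected, or has no compact connected component.
\end{corollary}

\begin{remark}
Let $d=1$. The symmetric stable types with exponents in a non-empty set
$I\subset(0,2]$ form a limit set exactly when $I$ is a relatively closed interval.
The Poisson types together with the normal type form a non-compact limit set. The
powers of the convolution of a normal and a Cauchy law run from the normal type
($t\to0$) to the Cauchy type ($t\to\infty$). The resulting closed arc is compact,
connected and invariant, but it is not a limit set, because the normal type
violates (iii). It becomes one when we add the powers of the type with L\'evy
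measure $x^{-2}I\{|x|\le1\}\dd x$, which run in the opposite direction.
\end{remark}

\begin{remark}
For $d=1$ every neighborhood of $[\xi]$ contains $[\xi+\varepsilon\delta_M]$ for
all small $\varepsilon$ and all $M>0$. As $M\to\infty$ these types tend to the
Poisson type with parameter $\varepsilon$. So the closures of any two non-empty
open sets meet, and $\cT$, although Hausdorff, is not regular.
\end{remark}

Gnedenko's transitivity theorem says that $y\in\cL(F)$ implies
$\omega(y)\subset\cL(F)$. It is a consequence of (i) and (ii). These two
conditions turn out to give all implications of this kind.

\begin{theorem}\label{separate}
If $\cE\subset\cT$ is closed and invariant and $w\in\cT\setminus\cE$, then there
is a law $F$ with $\cE\subset\cL(F)$ and $w\notin\cL(F)$. In particular, the
domain of partial attraction of $y$ is contained in that of $w$ if and only if $w$
lies in the closure of $\{y^t:t>0\}$.
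\end{theorem}

We return to $T_n$, with $0/0=0$. Let $\mathcal X$ be the class of non-degenerate
integrable random variables. The notation $Y\in\mathcal F_c$ (the centered Feller
class) means that $\sum_{i\le n}Y_i/a_n$ is tight and has only non-degenerate
limits for some $a_n>0$. Let $y=[(a,\nu)]$ be a symmetric type on the line, and
let $X\in\mathcal X$. Denote by $T(y,X)$ the law of $W_1/W_2$, where
\begin{equation}\label{WW}
\log Ee^{\ii(\theta_1W_1+\theta_2W_2)}
=\ii a(\theta_1EX+\theta_2)+\int E\big(e^{\ii(\theta_1X+\theta_2)x^2}-1\big)\nu(\dd x).
\end{equation}
This law does not depend on the representative of $y$.

\begin{theorem}\label{selfnorm}
Let a set $\mathcal M_X$ of laws be given for each $X\in\mathcal X$. The following
are equivalent.

(a) There is a non-negative $Y\in\mathcal F_c$ such that, for every
$X\in\mathcal X$, the set of subsequential limit laws of $T_n$ is $\mathcal M_X$.

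(b) There is a non-empty, compact, invariant, chain transitive set $\cE$ of
symmetric non-normal types such that $\mathcal M_X=\{T(y,X):y\in\cE\}$ for every
$X\in\mathcal X$.
\end{theorem}

The dynamics on these sets can be very general. Chain transitivity of a flow
$(\varphi_s)$ is defined as above, with $\varphi_{\log\tau}$ in place of
$y\mapsto y^\tau$.

\begin{corollary}\label{flows}
Every chain transitive flow without fixed points on a non-empty compact metric
space is topologically conjugate to the flow $y\mapsto y^{e^s}$ on a set $\cE$ as
in Theorem \ref{selfnorm}(b).
\end{corollary}

\paragraph{Summary}
Each law $F$ on $\R^d$ falls into exactly one of four cases, and every set
allowed by the description occurs.

\smallskip
\noindent(1) $\cL(F)$ is empty.

\noindent(2) $\cL(F)$ is one operator stable type, which attracts $F$.

\noindent(3) $\cL(F)$ is compact, invariant and chain transitive, with more than
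one point. Then $F$ is in the Feller class, but in no domain of attraction of a
full law.

\noindent(4) $\cL(F)$ is closed, invariant and non-compact, and satisfies (iii).
Then $F$ is outside the Feller class.

\section{Proofs}

If $F$ is not full, then $\cL(F)=\emptyset$. If $F$ is full, then
$\cL(F)=\omega(z)$ for some $z\in\cT$, by Proposition \ref{reduce} in the
appendix. Conversely $\omega([\zeta])=\cL(\mu_\zeta)$ for every full pair $\zeta$,
since $\lfloor t\rfloor/t\to1$. So we have to describe the sets $\omega(z)$.

For a pair $\xi=(a,\nu)$ put
\[
q_\xi(u)=u'au+\int1\wedge(u'x)^2\,\nu(\dd x),\qquad
\qmin_\xi(r)=\min_{|u|=r}q_\xi(u),\qquad \qmax_\xi(r)=\max_{|u|=r}q_\xi(u).
\]
These functions are jointly continuous, and $\xi$ is full if and only if
$\qmin_\xi(1)>0$. We have $q_{tA\xi}(u)=tq_\xi(A'u)$ and
$q_\xi(u)\le q_\xi(cu)\le c^2q_\xi(u)$ for $|c|\ge1$, and $\sqrt{q_\xi}$ is
subadditive by Minkowski's inequality. Choosing $|u|=r$ with $|A'u|=r\|A\|$, we get
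\begin{equation}\label{compare}
\qmax_{A\xi}(r)\ge\big(1\wedge r^2\|A\|^2/R^2\big)\,\qmin_\xi(R).
\end{equation}
In particular, $\qmax_{A\xi}(r)<\qmin_\xi(R)$ implies $\|A\|<R/r$.

The usual compactness criterion asks that $\tr a+\int1\wedge|x|^2\,\nu(\dd x)$ be
bounded and that the tails of $\nu$ be uniformly small. In our notation, a set of
pairs is relatively compact if and only if $\qmax_\xi(r)\to0$ uniformly on it as
$r\to0$. Thus if $\xi_k+\eta_k$ converges, both summands are relatively compact.
Taking $R=1$ and $r$ small in (\ref{compare}) also gives
\begin{equation}\label{bound}
\inf_k\qmin_{\xi_k}(1)>0,\quad \inf_kt_k>0,\quad \{t_kA_k\xi_k\}
\text{ relatively compact}\quad\Longrightarrow\quad t_k\|A_k\|^2=O(1).
\end{equation}
Write $C(\xi)=a+\int xx'\nu(\dd x)$ when this is finite. For a pair $\xi$ and a
finite signed measure $\beta$ of total variation $\|\beta\|$,
\begin{equation}\label{taylor}
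\big|\psi_\xi(u)+\tfrac12u'C(\xi)u\big|\le c_u\int|x|^3\nu(\dd x),
\qquad|\psi_\beta(u)|\le c_u\|\beta\|,
\end{equation}
where $c_u$ depends only on $u$.

For full $\xi$ let $\lambda(\xi)=\sup_r\qmin_\xi(r)\in(0,\infty]$. This depends
only on the type, is lower semicontinuous, and satisfies
$\lambda(y^t)=t\lambda(y)$. Hence
\[
\cN=\{y\in\cT:\lambda(y)>1\}
\]
is open and contains all sufficiently high powers of any type. Put
$\kappa=4d(d+1)^2$, and call $\xi$ \textit{normalized} if
$1<\qmin_\xi(1)\le\qmax_\xi(1)\le\kappa$.

\begin{lemma}\label{john}
Every type in $\cN$ has a normalized representative.
\end{lemma}

\begin{proof}
If $\lambda(\xi)>1$, then $D=\{q_\xi\le1\}$ is a compact symmetric neighborhood of
$0$. By Carath\'eodory's theorem and subadditivity, $q_\xi\le(d+1)^2$ on
$\operatorname{conv}D$. John's theorem gives a centered ellipsoid $B$ with
$B\subset\operatorname{conv}D\subset\sqrt d\,B$. Take $A\in\G$ such that $A'$ maps
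the unit ball onto $2\sqrt d\,B$. Then $A\xi$ is normalized.
\end{proof}

\begin{lemma}\label{top}
The space $\cN$ is metrizable and $\cT$ is Hausdorff. Every compact
$\cK\subset\cN$ is the set of types of a compact set $K$ of pairs for which
$\{A\in\G:AK\cap K\ne\emptyset\}$ is compact.
\end{lemma}

\begin{proof}
Call a set $S$ of pairs \textit{small} if there are $r,R$ such that
$\qmax_\xi(r)<1<\qmin_\xi(R)$ on $S$. Each pair with $\lambda>1$ has a base of
closed small neighborhoods, and finite unions of small sets are small. If $S_1$
and $S_2$ are small, then (\ref{compare}) bounds $\|A\|$ and $\|A^{-1}\|$ for all
$A$ with $AS_1\cap S_2\ne\emptyset$.

Let $S$ be closed and small, $\xi_k\in S$ and $[\xi_k]\to y\in\cN$. Then
$A_k\xi_k\to\eta$ for some $A_k\in\G$ and some $\eta$ of type $y$. By the bound
just noted, $A_k\to A\in\G$ along a subsequence. Along it,
$\xi_k\to A^{-1}\eta\in S$.

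Hence the image of a closed small set is closed in $\cN$. So points of $\cN$ are
closed and have bases of closed neighborhoods, and Urysohn's metrization theorem
applies. Any two points of $\cT$ are carried into $\cN$ by a homeomorphism
$y\mapsto y^t$, so $\cT$ is Hausdorff.

Finally, $\cK$ is contained in the image of a closed small set $S$. The set
$K=\{\xi\in S:[\xi]\in\cK\}$ is compact by the second paragraph. The set of
matrices in the statement is then closed, and it is relatively compact by the
first paragraph.
\end{proof}

From now on $\rho$ is a fixed metric on $\cN$, and
$\cV_r(\cR)=\{y\in\cN:\rho(y,\cR)\le r\}$. For $M\ge1$ let $\cO_M$ be the set of
types having a representative $\xi$ with
\begin{equation}\label{OM}
\qmin_\xi(1)>1,\qquad\qmin_\xi(M)<3\kappa .
\end{equation}
These are open subsets of $\cN$, decreasing in $M$. At a type in $\cO_M$, a
bounded change of time changes the normalization by a factor of order at least
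$M$ in some direction. The next lemma shows that this is the only obstacle to
compactness.

\begin{lemma}\label{gap}
(a) Let $y_k\in\cN$ and $y_k^t\notin\cO_M$ for $1\le t\le H_k$, where
$H_k\to\infty$. Then any normalized representatives of the $y_k$ form a relatively
compact sequence, whose limit points are full and have types in $\cN$.

(b) If $1<\lambda(y)<\infty$, then some $y^t$ with $t\le1$ lies in every $\cO_M$.
The set $\cK_M=\{y\in\cT:y^t\notin\cO_M\text{ for all }t>0\}$ is compact and
invariant.

(c) If $\cR\neq\emptyset$ is compact and invariant, then $\lambda=\infty$ on
$\cR$, and $\cV_r(\cR)\cap\cO_M=\emptyset$ for some $r>0$ and $M$.
\end{lemma}

\begin{proof}
(a) Let $\xi$ be a normalized representative of $y_k$. Choose $A_j$, with $A_0=I$,
so that $\xi_j=2^jA_j\xi$ is normalized. If $2^{j+1}\le H_k$, then
$\qmin_{\xi_{j+1}}(M)\ge3\kappa$. Since $A_jA_{j+1}^{-1}\xi_{j+1}=2\xi_j$,
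(\ref{compare}) gives $\|A_jA_{j+1}^{-1}\|\le M$. Therefore $\|A_j^{-1}\|\le M^j$
and $\qmax_\xi(M^{-j})\le\kappa2^{-j}$ whenever $2^j\le H_k$. This proves relative
compactness. The inequality $\qmin_\xi(M)\ge3\kappa$ passes to limit points.

(b) A type with $1<\lambda<3\kappa$ lies in every $\cO_M$, which gives the first
claim. It also shows that $\lambda=\infty$ on $\cK_M$. This set is closed and
invariant, and so it is compact by (a).

(c) The positive lower semicontinuous function $\lambda$ attains its minimum on
$\cR$, and by invariance the minimum is infinite. Each representative of a point
of $\cR$ therefore has a neighborhood on which $\qmax_\eta(r)<1$ and
$\qmin_\eta(R)>3\kappa$, for some $r$ and $R$. Let $\eta$ lie in it and
$\qmin_{A\eta}(1)>1$. Then $\|A^{-1}\|<1/r$ by (\ref{compare}), so
$\qmin_{A\eta}(M)\ge\qmin_\eta(rM)>3\kappa$ for $M\ge R/r$. Thus
$[\eta]\notin\cO_M$. Now cover $\cR$ by the images of finitely many such
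neighborhoods.
\end{proof}

The necessity of (iii) comes from a last entrance argument, of the kind familiar
from the Ura--Kimura and Butler--McGehee lemmas in topological dynamics.

\begin{proposition}\label{necessity}
Let $z\in\cT$, and let $\cR\subset\omega(z)$ be non-empty, compact and invariant.
Either $\rho(z^t,\cR)\to0$ as $t\to\infty$, and then $\cR=\omega(z)$, or every
neighborhood of $\cR$ contains $\{y^t:t\ge1\}$ for some
$y\in\omega(z)\setminus\cR$.
\end{proposition}

\begin{proof}
If $\rho(z^t,\cR)\to0$, every sequence $z^{t_k}$ with $t_k\to\infty$ has a limit
point in $\cR$, so $\omega(z)=\cR$. Otherwise take any $r>0$ so small that
$r<\limsup\rho(z^t,\cR)$ and $\cV_r(\cR)$ misses some $\cO_M$. Choose
$s_k\to\infty$ with $z^{s_k}\to w\in\cR$, and let $t_k$ be the last time before
$s_k$ at which $\rho(z^t,\cR)=r$. Then $t_k\to\infty$. Also $s_k/t_k\to\infty$,
since $t_k/s_k\to c>0$ along a subsequence would give $z^{t_k}\to w^c\in\cR$. By
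Lemma \ref{gap}(a), $z^{t_k}$ has a limit point $y\in\cN$. It lies in $\omega(z)$
and satisfies $\rho(y,\cR)=r$ and $\rho(y^t,\cR)\le r$ for all $t\ge1$.
\end{proof}

Next we show that a chain can be followed by the powers of a single type. We
assemble the jumps of this type scale by scale. Errors in the covariance of the
small jumps would not die out, so we remove them exactly at each step.

\begin{lemma}\label{shadow}
Let $\cK\subset\cN$ be compact. There is a $\tau>1$ with the following property.
Consider finite or infinite sequences $y_0,y_1,\dots$ in $\cK$ such that
$y_i^\tau\in\cK$ whenever $y_{i+1}$ is defined. To each of them one can assign a
type $z$, its shadow, as follows. For every $\delta>0$ there are $\varepsilon>0$
and $m$, independent of the sequence and of $j$, such that if
\[
\rho(y_i^\tau,y_{i+1})<\varepsilon\quad\text{for all steps $i$ of the sequence
with }|i-j|\le m,
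\]
then $z^{\tau^j}\in\cN$ and $\rho(z^{t\tau^j},y_j^t)<\delta$ for $1\le t\le\tau$.
\end{lemma}

\begin{proof}
\textit{Representatives.} Take $K$ from Lemma \ref{top}, and let $K^*\supset K$ be
the compact set of all $A\xi$ with $\xi\in K$ and $AK\cap K\ne\emptyset$. Let
$\xi_j\in K$ represent $y_j$. Among the representatives of $y_j^\tau$ in $K^*$, let
$\eta_j=\tau A_j\xi_j$ be one nearest to $\xi_{j+1}$, in a fixed metric on pairs.

If $\rho(y_j^\tau,y_{j+1})\to0$ and $\xi_{j+1}\to\xi$ as the sequence and $j$
vary, then $\eta_j\to\xi$ too. Indeed, along subsequences, representatives
$\hat\eta_j\in K$ of $y_j^\tau$ converge to some $\hat\eta\in K$ with
$\xi=A\hat\eta$. The pairs $A\hat\eta_j$ then lie in $K^*$ and tend to $\xi$.

Let $\chi(x)=1\wedge(2-|x|/h)_+$, and split each pair into $\xi^<=(a,\chi\nu)$ and
$\xi^>=(1-\chi)\nu$. Both parts, and $C(\xi^<)$, are continuous in $\xi$. By
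fullness and compactness we can fix $h$ so large that $C(\xi^<)$ is positive
definite on $K^*$. Put
\[
D_j=C(\xi_{j+1}^<)^{1/2}\,C(\eta_j^<)^{-1/2},\qquad\text{so that}\quad
C(D_j\eta_j^<)=C(\xi_{j+1}^<).
\]
The $D_j$ lie in a compact subset of $\G$ that does not depend on $\tau$. By
(\ref{compare}), $\tau(1\wedge\|A_j\|^2)$ is bounded by a constant depending only
on $K^*$. So we can fix $\tau$ so large that always
\begin{equation}\label{contract}
\|A_j\|\le1/2,\qquad\tau\|D_jA_j\|^3\le1/2 .
\end{equation}
Since $A_j^{-1}\eta_j=\tau\xi_j$, (\ref{compare}) also bounds $\|A_j^{-1}\|$. Thus
the $A_j$ lie in a compact subset of $\G$.

\smallskip
\textit{Construction.} Let $L_j$ be the invertible linear operator
$\xi\mapsto\tau D_jA_j\xi$ on differences of pairs. Put $L_{j,j}=\mathrm{id}$, and
$L_{j,i}=L_{j-1}\cdots L_i$, $L_{i,j}=L_{j,i}^{-1}$ for $i<j$. Define
\[
\sigma_0=\xi_0^<,\qquad\sigma_{j+1}=L_j\sigma_j+D_j\big(\eta_j^<-\tau A_j\xi_j^<\big).
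\]
The last term is a non-negative measure, because $\chi(A_jx)\ge\chi(x)$ by
(\ref{contract}). Hence every $\sigma_j$ is a pair. With
\[
\alpha_{j+1}=D_j\eta_j^<-\xi_{j+1}^<,\qquad\beta_{j+1}=\xi_{j+1}^>-D_j\eta_j^>,
\]
we have
\[
\sigma_{j+1}-\xi_{j+1}^<=L_j(\sigma_j-\xi_j^<)+\alpha_{j+1},\qquad
\sigma_{j+1}+\xi_{j+1}^>=L_j(\sigma_j+\xi_j^>)+\beta_{j+1}.
\]
Therefore, for $n\ge j$,
\begin{equation}\label{series}
L_{j,n}(\sigma_n+\xi_n^>)=\xi_j+\sum_{1\le i\le j}L_{j,i}\alpha_i
+\sum_{j<i\le n}L_{j,i}\beta_i .
\end{equation}
Here $\|L_{j,i}\beta_i\|=O(\tau^{j-i})$. Let $\zeta_j$ be the value of
(\ref{series}) when $n$ is the last index or, for an infinite sequence, its limit
as $n\to\infty$. The left side shows that $\zeta_j$ is a pair, that
$\zeta_{j+1}=L_j\zeta_j$, and that $\zeta_0$ dominates the full pair $\xi_0^<$.
Set $z=[\zeta_0]$. Then $z^{\tau^j}=[\zeta_j]$.

\smallskip
\textit{Estimate.} Each $\alpha_i$ is a difference of two pairs with the same
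bounded covariance and with jumps in a fixed ball. So (\ref{taylor}) and
(\ref{contract}) give, uniformly over all sequences,
\begin{equation}\label{dominate}
\psi_{L_{j,i}\alpha_i}(u)=O(2^{i-j})\quad(i\le j),\qquad
\psi_{L_{j,i}\beta_i}(u)=O(\tau^{j-i})\quad(i>j).
\end{equation}
Suppose the lemma fails for some $\delta$. For each $k$ take a sequence and an
index $j=j(k)$ that violate it with $\varepsilon=1/k$ and $m=k$. Pass to a diagonal
subsequence along which, for every fixed integer $l$, each of $\xi_{j+l}$,
$\eta_{j+l}$, $A_{j+l}$ converges or is eventually undefined. Then $\eta_{j+l}$ and
$\xi_{j+l+1}$ have the same limit, so $D_{j+l}\to I$. Hence each term in
(\ref{dominate}) with $i-j$ fixed tends to $0$. By dominated convergence,
$\psi_{\zeta_j}-\psi_{\xi_j}\to0$. Thus $z^{\tau^j}$ and $y_j$ tend to the same
point of $\cK$. This is a contradiction, since $\cN$ is open and $y^t$ is jointly
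continuous.
\end{proof}

Condition (iii) supplies the chains.

\begin{lemma}\label{chains}
Let $\cE$ satisfy (i)--(iii), let $\cK\subset\cE$ be compact and invariant, and
fix $w_0\in\cK$, $\tau>1$ and $\varepsilon>0$. Let $\cB$ be the set of points from
which a $(\tau,\varepsilon)$-chain in $\cK$ leads to $w_0$. Then either
$\cB=\cE$, or for every $r>0$ there is a $y\in(\cE\cap\cN)\setminus\cK$ with
$\rho(y^t,\cB)<r$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The set $\cB$ is open in $\cK$ and contains $w_0^{1/\tau}$. If $y\in\cK$ and
$y^\tau\in\overline\cB$, then $y\in\cB$. So the non-empty compact sets
$(\overline\cB)^{\tau^{-n}}$ decrease. Their intersection is
\[
\cR=\{y\in\cK:y^{\tau^n}\in\cB\text{ for all }n\ge0\},
\]
and $\cR^\tau=\cR$. For $t$ near $1$ we have $\cR^t\subset\cB$ by compactness. As
$(\cR^t)^\tau=\cR^t$, it follows that $\cR^t\subset\cR$. Hence $\cR$ is invariant.

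If $\cR=\cE$, then $\cB=\cE$. Otherwise apply (iii) to a neighborhood
$\mathcal U\subset\cV_{r/2}(\cR)$ of $\cR$ with $\mathcal U\cap\cK\subset\cB$. The
resulting $y$ is not in $\cK$, since it would then be in $\cR$.
\end{proof}

Let $\cE$ be closed and invariant. Call $w\in\cE\cap\cN$ \textit{accessible in}
$\cE$ if for all $M\ge1$ and $\delta>0$ there are $z\in\cO_M$ and $h\ge1$ such that
\begin{equation}\label{access}
\rho(z^h,w)<\delta,\qquad\rho(z^t,\cE\cap\cN)<\delta\quad\text{for }1\le t\le h .
\end{equation}

\begin{proposition}\label{accessible}
If $\cE$ satisfies (i)--(iii) and is not compact, then every $w\in\cE\cap\cN$ is
accessible in $\cE$.
\end{proposition}

\begin{proof}
Fix $M$ and $\delta$. If $w^t\in\cO_M$ for some $t\le1$, take $z=w^t$ and $h=1/t$.
Suppose there is no such $t$. By Lemma \ref{gap}(a),(b), $\lambda(w)=\infty$ and
every sequence $w^{t_k}$ with $t_k\to0$ has a limit point. Since $\cO_M$ is open,
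these limit points lie in the compact invariant set $\cK=\cE\cap\cK_M$. Take $r$
for $\cK$ from Lemma \ref{gap}(c). By Lemma \ref{gap}(a),
\[
\cK^*=\{y:y^t\in\cV_r(\cK)\text{ for all }t\ge1\}\cup\{w^t:0<t\le1\}
\]
is a compact subset of $\cN$ containing $\cK$. Let $\tau$ and $\varepsilon$ be
given by Lemma \ref{shadow} for $\cK^*$ and $\delta$, and let $w_0\in\cK$ be a
limit point of the sequence $w^{\tau^{-n}}$.

Apply Lemma \ref{chains} to $\cK$ and $w_0$. As $\cE$ is not compact,
$\cK\ne\cE$. So we obtain $y\in\cE\setminus\cK$ with
$\rho(y^t,\cB)<r\wedge\varepsilon$ for $t\ge1$. Since $y\notin\cK_M$, some $y^s$
lies in $\cO_M$. Replacing $y$ by a higher power, we may assume $s\le1$.

For any $N$ form a $(\tau,\varepsilon)$-chain from $y$ to $w$ as follows. Start
with $y,y^\tau,\dots,y^{\tau^N}$, step to a point of $\cB$, and follow a chain in
$\cK$ to $w_0$. Replace its last point $w_0$ by a sufficiently close point
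$w^{\tau^{-n}}$, and continue with $w^{\tau^{1-n}},\dots,w$. This chain lies in
$\cE$, and Lemma \ref{shadow} for $\cK^*$ applies to it. Its shadow $z_N$
therefore satisfies (\ref{access}) for some $h$.

The first $N$ steps have no error, so Lemma \ref{shadow} with $j=0$ also shows
that $z_N\to y$ as $N\to\infty$. For large $N$ we thus have $z_N^s\in\cO_M$ and
$\rho(z_N^t,y^t)<\delta$ for $s\le t\le1$. The type $z_N^s$ and the time $h/s$
have the required properties.
\end{proof}

We shall build L\'evy measures from blocks on widely separated scales, as in the
constructions of Khinchin and Doeblin. A \textit{block sequence} consists of
finite full L\'evy measures $\pi_k$ of masses $m_k\ge1$ and numbers $H_k\ge2$,
with $\inf_k\lambda(\pi_k)/m_k>0$ and $H_k\to\infty$. Its \textit{trace} is the
set of all limits in $\cT$, along subsequences, of sequences $[t_k\pi_k]$ with
$t_k=o(H_k)$. Interlacing two block sequences produces the union of their traces.
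Below, statements about sequences indexed by $k$ apply along subsequences as well.

\begin{lemma}\label{glue}
The trace of a block sequence equals $\omega(z)$ for some $z\in\cT$. In particular
it is closed and invariant.
\end{lemma}

\begin{proof}
Put $P_k=\pi_k/m_k$. After dilating each $\pi_k$ we may assume
$\inf_k\qmin_{P_k}(1)>0$. Let $\theta_1=1$ and $\theta_{k+1}=m_kH_k\theta_k$, and
set
\[
\nu=\sum_{k\ge1}\theta_k^{-1}R_kP_k,\qquad R_k=c_kI .
\]
The numbers $c_k$ are chosen successively so large that the sum $\nu_k$ of the
first $k-1$ terms satisfies $\qmax_{\nu_k}(1/c_k)\le1/\theta_{k+1}$.

Consider times $s_k$ with
\begin{equation}\label{window}
\liminf s_k/\theta_k>0,\qquad s_k/\theta_{k+1}\to0 ,
\end{equation}
and put $t_k=s_k/(m_k\theta_k)$. Then (\ref{window}) says that
$\liminf t_km_k>0$ and $t_k=o(H_k)$. The $k$th term of $s_kA_k\nu$ is
$(s_k/\theta_k)A_kR_kP_k=t_kA_kR_k\pi_k$. Suppose that either $s_kA_k\nu$ or this
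term converges. Then the term is relatively compact, so $c_k\|A_k\|$ is bounded by
(\ref{bound}). Hence $\qmax_{s_kA_k\nu_k}(1)=O(s_k/\theta_{k+1})\to0$. The terms
after the $k$th have total mass at most $2s_k/\theta_{k+1}\to0$. Thus $s_kA_k\nu$
and $t_kA_kR_k\pi_k$ converge to the same limit.

A non-zero limit of $t_kA_kR_k\pi_k$ forces $\liminf t_km_k>0$, so the trace is
contained in $\omega([\nu])$. Conversely, since $\theta_{k+1}/\theta_k\to\infty$,
every sequence of times tending to infinity has a subsequence that can be indexed
so as to satisfy (\ref{window}). Indeed, assign to the time $s$ the index $k$ with
$\theta_k\le s<\theta_{k+1}$, and use $k+1$ instead if $s/\theta_{k+1}$ stays away
from $0$. So $\omega([\nu])$ is contained in the trace.
\end{proof}

To make blocks, we replace small jumps by finitely many jumps with almost the same
covariance. Let $\xi_k$ be normalized pairs. Write $\xi_k=\sigma_k+\beta_k$, where
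$\beta_k$ is the restriction of the L\'evy measure to $\{|x|>1\}$, and put
$C_k=C(\sigma_k)$. Summing $q_{\xi_k}$ over the coordinate vectors gives
$\tr C_k+\|\beta_k\|\le d\kappa$. Let $J$ be either the standard normal law or the
uniform law on a centered ball with covariance $I$. Given $n_k\ge1$, define
\begin{equation}\label{replace}
B_k=\big((C_k+k^{-2}I)/n_k\big)^{1/2},\qquad\gamma_k=n_kB_kJ,\qquad
\tilde\xi_k=\gamma_k+\beta_k .
\end{equation}
Then $\tilde\xi_k$ is a finite measure of mass at most $(1+d\kappa)n_k$, and
$\lambda(\tilde\xi_k)\ge\lambda(\gamma_k)=n_k$.

\begin{lemma}\label{replacement}
There is a $c>0$ such that
$c\,q_{\xi_k}(u)\le q_{\tilde\xi_k}(u)\le q_{\xi_k}(u)+k^{-2}$ for $|u|\le1$. If
$t_k\to\infty$ and one of the sequences $t_kA_k\xi_k$, $t_kA_k\tilde\xi_k$ is
relatively compact, then so is the other, and they have the same limits along
subsequences.
\end{lemma}

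\begin{proof}
For $|u|\le1$ we have $q_{\sigma_k}(u)=u'C_ku$. Put
$p=u'(C_k+k^{-2}I)u\le\kappa+1$. By rotation invariance,
$q_{\gamma_k}(u)=\int n_k\wedge(px_1^2)\,J(\dd x)$. This lies between
$p\int(\kappa+1)^{-1}\wedge x_1^2\,J(\dd x)$ and $p$, which proves the first claim.

In the second claim, (\ref{bound}) now gives $t_k\|A_k\|^2=O(1)$ in either case.
So the covariances of $t_kA_k\sigma_k$ and $t_kA_k\gamma_k$ differ by $O(k^{-2})$,
and their L\'evy measures have third absolute moments $O(t_k\|A_k\|^3)\to0$. By
(\ref{taylor}), the difference of their exponents tends to $0$.
\end{proof}

The next proposition is the key step outside the Feller class. A block that starts
in $\cO_M$ has room for extra jumps in one direction, spread over many scales.
These jumps prevent any full limit at early times and are negligible later.

\begin{proposition}\label{mask}
Let $\cE$ be closed and invariant, and let $\cE_0$ be a non-empty set of points
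accessible in $\cE$. Then some block sequence has a trace that contains $\cE_0$
and is contained in $\cE$.
\end{proposition}

\begin{proof}
Let $w_k$ run through a countable dense subset of $\cE_0$, taking each value
infinitely often, and put $M_k=e^{k^2}$. By accessibility, and continuity of the
powers at $w_k$, there are $z_k\in\cO_{M_k}$ and $h_k\ge1$ such that, with
$H_k=2kh_k$,
\begin{equation}\label{near}
\rho(z_k^{h_k},w_k)<1/k,\qquad\rho(z_k^t,\cE\cap\cN)<1/k\quad\text{for }1\le t\le H_k .
\end{equation}
By (\ref{OM}) there are a representative $\zeta_k$ of $z_k$ and a vector $u_k$ with
\[
\qmin_{\zeta_k}(1)>1,\qquad|u_k|=M_k,\qquad q_{\zeta_k}(u_k)<3\kappa .
\]
All these conditions are open in $\zeta_k$. After adding a small non-singular
Gaussian part we may therefore assume $\lambda(z_k)=\infty$.

By Lemma \ref{john} we can write $\zeta_k=kG_k\xi_k$ with $G_k\in\G$ and $\xi_k$
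normalized. Use (\ref{replace}) with $n_k=1$, and put
$\tilde\zeta_k=kG_k\tilde\xi_k$. For $k>3\kappa$ we have $q_{\xi_k}(G_k'u_k)<1$, so
$|G_k'u_k|<1$, and Lemma \ref{replacement} gives
\begin{equation}\label{stillgap}
q_{\tilde\zeta_k}(u_k)\le3\kappa+1 .
\end{equation}
Let $\eta_k$ be the image of the measure $\dd s/(ks)$ on $[1,M_k]$ under
$s\mapsto su_k/M_k^2$. It has mass $k$ and is carried by
$\{|x|\le1,\ u_k'x\ge1\}$. Moreover,
\begin{equation}\label{noise}
q_{\eta_k}(u_k)=k,\qquad\int_{|x|\le R}|x|^2\,(A\eta_k)(\dd x)\le\frac{R^2}{2k}
\quad\text{for all }A\in\G,\ R>0 .
\end{equation}
Set $\pi_k=\tilde\zeta_k+\eta_k$. Its mass is at most $(2+d\kappa)k$ and
$\lambda(\pi_k)\ge k$, so $(\pi_k,H_k)$ is a block sequence. We prove two claims,
for any full pair $\xi$ and any $A_k\in\G$.

\smallskip
\textit{Claim 1. If $t_k\to0$, then $t_kA_k\pi_k$ does not converge to $\xi$.}
Suppose it does. Then $t_kA_k\eta_k$ is relatively compact, and by the second part
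of (\ref{noise}) its only limit point is $0$. Hence $t_kA_k\tilde\zeta_k\to\xi$.
Put $v_k=(A_k')^{-1}u_k$. By (\ref{stillgap}),
$q_{t_kA_k\tilde\zeta_k}(v_k)\to0$. Since $\xi$ is full, $|v_k|\le1$ for large
$k$. But then
\[
kt_k=q_{t_kA_k\eta_k}(v_k)\le\qmax_{t_kA_k\eta_k}(1)\to0 .
\]
So the mass of $t_kA_k\pi_k$ tends to $0$, and $\xi=0$. This is a contradiction.

\smallskip
\textit{Claim 2. If $\inf t_k>0$, then $t_kA_k\pi_k\to\xi$ if and only if
$t_kA_k\zeta_k\to\xi$.} Either convergence makes one of $t_kA_k\tilde\zeta_k$,
$t_kA_k\zeta_k$ relatively compact. Lemma \ref{replacement}, with times $kt_k$ and
matrices $A_kG_k$, shows that both are, with the same limits. By (\ref{bound})
applied to $\zeta_k$, $t_k\|A_k\|^2=O(1)$. As
$\int|x|^2\eta_k(\dd x)\le1/(2k)$, we get $t_kA_k\eta_k\to0$, and the claim
follows.

\smallskip
Now let $[t_k\pi_k]\to y$ with $t_k=o(H_k)$. By the two claims, $\inf t_k>0$ and
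$z_k^{t_k}\to y$. Fix $s$ so large that $st_k\ge1$ and $y^s\in\cN$. Then
(\ref{near}) gives $y^s\in\cE$, and hence $y\in\cE$. Conversely, Claim 2 with
$t_k=h_k$ and (\ref{near}) show that every value of the sequence $w_k$ is in the
trace. Since the trace is closed, it contains $\cE_0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{feller}.}
(a) We may assume that $F$ is full. Take $\zeta$ from Proposition \ref{reduce} and
put $z=[\zeta]$. If $F$ is in the Feller class, the limit laws of $A_nS_n-b_n$
form a non-empty compact set of full laws. Their types exhaust $\cL(F)$, because a
sequence $z^{n_k}$ has at most one limit. So $\cL(F)$ is non-empty and compact.

Conversely, let $\cE=\omega(z)$ be non-empty and compact. Proposition
\ref{necessity} with $\cR=\cE$ gives $\rho(z^t,\cE)\to0$. By Lemma \ref{gap}(c),
$z^t$ avoids some $\cO_M$ for all large $t$. For large $n$ choose $A_n$ so that
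$nA_n\zeta$ is normalized. By Lemma \ref{gap}(a) this sequence is relatively
compact, with full limit points. Let $b_n$ be a vector of coordinatewise medians
of $A_nS_n$. By Proposition \ref{reduce}, $A_nS_n-b_n$ is tight and has only full
limits.

(b) The limit set $\cE$ of a law in the Feller class is non-empty and compact, and
it satisfies (i)--(iii) by Proposition \ref{necessity}. Lemma \ref{chains} with
$\cK=\cE$ shows that it is chain transitive.

Conversely, let $\cE$ be non-empty, compact, invariant and chain transitive, and
take $\tau$ from Lemma \ref{shadow} with $\cK=\cE$. Let $w_k$ run through a
countable dense subset of $\cE$, taking each value infinitely often. Join $w_k$ to
$w_{k+1}$ by a $(\tau,1/k)$-chain in $\cE$, and concatenate these chains into one
sequence $(y_j)$. Its shadow $z$ satisfies
$\sup_{1\le t\le\tau}\rho(z^{t\tau^j},y_j^t)\to0$. Hence $\omega(z)=\cE$, and a law
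of type $z$ is in the Feller class by (a).\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem \ref{separate}.}
The second statement follows from the first, since limit sets are closed and
invariant. For the first we may assume $\cE\ne\emptyset$.

By Lemma \ref{gap}(b), the points of $\cE$ with $1<\lambda<\infty$ are accessible.
If there are any, Proposition \ref{mask} gives a trace inside $\cE$ which, being
invariant, contains all points of $\cE$ with $\lambda<\infty$. Let
$\cE_\infty=\{y\in\cE:\lambda(y)=\infty\}$. By interlacing and Lemma \ref{glue}, it
remains to find a trace that contains $\cE_\infty$ and omits $w$, when
$\cE_\infty\neq\emptyset$.

Let $y_k$ run through a countable dense subset of $\cE_\infty$, taking each value
infinitely often, and let $\xi_k$ be a normalized representative of $y_k^{1/k}$.
Call a type compound Poisson if $a=0$ and $\nu$ is finite. In (\ref{replace}) take
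$n_k=k$ if $w$ is compound Poisson, and $n_k=1$ otherwise. Of the two choices of
$J$, take one such that $w$ is not a power of $[(0,J)]$. Put $\pi_k=\tilde\xi_k$
and $H_k=2k^2$. Lemma \ref{replacement} with $t_k=k$ shows that the trace contains
every $y_k$, and therefore $\cE_\infty$.

Suppose that $t_kA_k\pi_k\to\xi$ with $[\xi]=w$ and $t_k\to t\in[0,\infty]$. If
$t=\infty$, Lemma \ref{replacement} gives $w\in\cE$, which is false. If $t<\infty$
and $n_k=1$, the masses of $t_kA_k\pi_k$ are bounded. Then $w$ is compound
Poisson, contrary to the choice of $n_k$. So $t<\infty$, $n_k=k$, and $w$ is
compound Poisson.

If $t=0$, then $t_kA_k\beta_k\to0$, so $kt_kA_kB_kJ\to\xi$. As $\xi\neq0$, $kt_k$
stays away from $0$. Hence $w$ is a power of $[(0,J)]$ or the normal type, and
both are excluded.

If $t>0$, the $A_k$ are bounded by (\ref{bound}). The third absolute moments of
$t_kA_k\gamma_k$ are then $O(k^{-1/2})$. By (\ref{taylor}) its limit points are
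Gaussian, and their covariances are the limit points of $t_kA_kC_kA_k'$. Since
$\xi$ has no Gaussian part, $t_kA_kC_kA_k'\to0$. So both $t_kA_k\gamma_k$ and
$t_kA_k\sigma_k$ tend to $0$. Thus $t_kA_k\xi_k\to\xi$ and $w\in\cE$, again a
contradiction.\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem \ref{selfnorm}.}
Given $Y\ge0$ with $P\{Y>0\}>0$, let $\zeta$ be the law of $\sqrt Y$ times an
independent fair sign, restricted to $\R\setminus\{0\}$. For $a_n\to\infty$ put
$\xi_n=nA_n\zeta$, where $A_n$ is multiplication by $a_n^{-1/2}$. Then
\[
nE(1-e^{-\theta Y/a_n})=\int(1-e^{-\theta x^2})\,\xi_n(\dd x),\qquad\theta>0,
\]
and the integrand is comparable to $1\wedge\theta x^2$. It follows that
$\sum_{i\le n}Y_i/a_n$ converges in distribution along a subsequence exactly when
$\xi_n$ converges along it to a symmetric pair $(a,\nu)$. The limit is then the
variable $W_2$ in (\ref{WW}), and it is non-degenerate exactly when $\nu\ne0$. By
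Theorem \ref{feller}(a) and Proposition \ref{reduce}, $Y\in\mathcal F_c$ if and
only if $\omega([\zeta])$ is non-empty and compact and omits the normal type.

Theorem 2 of \cite{KM} states that along such a subsequence
$a_n^{-1}(\sum_{i\le n}X_iY_i,\sum_{i\le n}Y_i)$ converges in distribution to the
vector $(W_1,W_2)$ of (\ref{WW}), for every integrable $X$. If $Y\in\mathcal F_c$,
the limit pair has $\lambda=\infty$ by Lemma \ref{gap}(c), so $W_2>0$ almost
surely. Hence the limit laws of $T_n$ are exactly the $T(y,X)$ with
$y\in\omega([\zeta])$. With Theorem \ref{feller}(b), this shows that (a) implies
(b).

Conversely, let $\cE$ be as in (b). By Theorem \ref{feller} and Proposition
\ref{reduce}, $\cE=\omega([\zeta_0])$, where $\zeta_0$ is the law of some $Z$
restricted to $\R\setminus\{0\}$. Take $Y=Z^2$. Then $\zeta$ is the average of
$\zeta_0$ and its reflection, and $q_\zeta=q_{\zeta_0}$. So $t_kA_k\zeta$ is
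relatively compact with full limit points exactly when $t_kA_k\zeta_0$ is. In that
case the two sequences have the same limit points, because the members of $\cE$
are symmetric. Thus $\omega([\zeta])=\cE$, and (a) follows.\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem \ref{main}.}
The empty set satisfies (i)--(iii) and is the limit set of any law that is not
full. Every other limit set has the form $\omega(z)$. It is therefore closed and
invariant, and it satisfies (iii) by Proposition \ref{necessity}.

Now let $\cE\ne\emptyset$ satisfy (i)--(iii). If $\cE$ is compact, it is chain
transitive by Lemma \ref{chains} with $\cK=\cE$, and so it is a limit set by
Theorem \ref{feller}(b). If $\cE$ is not compact, Propositions \ref{accessible}
and \ref{mask} and Lemma \ref{glue} give a type $z$ with
$\cE\cap\cN\subset\omega(z)\subset\cE$. Each point of $\cE$ has a power in $\cN$,
and $\omega(z)$ is invariant. Hence $\omega(z)=\cE$.\hfill$\Box$\medskip

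\noindent\textit{Proof of Corollaries \ref{card} and \ref{stable}.}
Let $\cE$ be a closed set of operator stable types. By Lemma \ref{gap}(a),(c) it
is a locally compact subset of $\cN$. Condition (iii) says that no non-empty
compact proper subset of $\cE$ is relatively open. In a locally compact Hausdorff
space every compact component has a compact open neighborhood, and Corollary
\ref{stable} follows.

In particular, a limit set of operator stable types with more than one point has
no isolated points. Being locally compact, it has the cardinality of the
continuum. If instead a limit set contains a type that is not operator stable, the
high powers of this type form a non-constant path in $\cN$, and the conclusion is
the same. Finally, if $\omega(z)=\{y\}$, then $z^n\to y$ by Proposition
\ref{necessity}, and Proposition \ref{reduce} applies along the whole
sequence.\hfill$\Box$\medskip

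\noindent\textit{Proof of Corollary \ref{flows}.}
By the Bebutov--Kakutani theorem \cite{Kak}, a flow without fixed points on a
compact metric space is conjugate to translation on a compact set of continuous
functions $g:\R\to[0,1]$, with the topology of locally uniform convergence. Put
$Q_g(s)=\exp\int_0^s(1+g)$, and let $\nu_g$ be the symmetric L\'evy measure with
$\nu_g\{|x|>Q_g(s)\}=e^{-s}$ for all $s\in\R$. The map $g\mapsto[\nu_g]$ is
continuous by dominated convergence. It is one-to-one, since the type determines
$Q_g$ up to a factor, and it sends $g(\cdot+s)$ to $[\nu_g]^{e^s}$. As $\cT$ is
Hausdorff, this map is a conjugacy onto its image, which has all the properties in
Theorem \ref{selfnorm}(b).\hfill$\Box$

\section{Appendix}

The following form of the accompanying law theorem uses one centering of $Z$ for
all subsequences and all norming matrices.

\begin{proposition}\label{reduce}
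Let $F$ be full. Translate $Z$ so that $Eu'Z=0$ for all $u$ in the subspace
$\{u:E(u'Z)^2<\infty\}$, and let $\zeta$ be the law of $Z$ restricted to
$\R^d\setminus\{0\}$. Let $n_k\to\infty$ and $A_k\in\G$. Then $A_kS_{n_k}-b_k$
converges in distribution for some $b_k$ if and only if $n_kA_k\zeta$ converges to
a pair $\xi$. In that case the limit law is a translate of $\mu_\xi$. In
particular, $\cL(F)=\omega([\zeta])$.
\end{proposition}

\begin{proof}
Either convergence implies $A_k\to0$. For $n_kA_k\zeta$ this follows from
(\ref{bound}). For the sums, tightness gives $|\hat F(A_k'u)|^{n_k}\ge1/2$ for all
$u$ in a fixed ball, while $|\hat F|<1$ on a punctured neighborhood of $0$ by
fullness. So the array $\{A_kZ_i\}$ is infinitesimal, and any limit law is
infinitely divisible.

Given $\xi=(a,\nu)$, fix $h>0$ with $\nu\{|x|=h\}=0$, and put
\[
g_k=\sqrt{n_k}\,A_kZ\,I\{|A_kZ|\le h\}.
\]
By the convergence criterion for infinitesimal arrays \cite[Section 3.2]{MS},
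suitably centered sums converge to $\mu_\xi$ if and only if two conditions hold.
The first is that $n_kEf(A_kZ)\to\int f\,\dd\nu$ for all bounded continuous $f$
vanishing near $0$. The second is that
\[
\operatorname{Cov}(g_k)\to a+\int_{|x|\le h}xx'\nu(\dd x).
\]
The criterion for $n_kA_k\zeta\to\xi$ is the same, with $Eg_kg_k'$ in place of
$\operatorname{Cov}(g_k)$. In both cases $\operatorname{Cov}(g_k)$ is bounded, so
it suffices to deduce from this that $Eg_k\to0$.

Let $f_k=v_k'Z\,I\{|A_kZ|\le h\}$ be one coordinate of $g_k$. Choose $R$ so that
the restriction of the law of $Z$ to $\{|x|\le R\}$ is carried by no affine
hyperplane. For large $k$ we have $f_k-Ef_k=v_k'Z-Ef_k$ on $\{|Z|\le R\}$. These
variables are bounded in $L^2$, so $v_k$ and $Ef_k$ are bounded. Hence $f_k$ is
bounded in $L^2$. Along any subsequence with $v_k\to v$ we have $f_k\to v'Z$
almost surely. Fatou's lemma gives $E(v'Z)^2<\infty$, and uniform integrability
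gives $Ef_k\to Ev'Z=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Azarin} V. Azarin, \textit{Growth Theory of Subharmonic Functions}.
Birkh\"auser, Basel, 2009.

\bibitem{Bowen} R. Bowen, $\omega$-limit sets for Axiom A diffeomorphisms.
\textit{J. Differential Equations} \textbf{18} (1975), 333--339.

\bibitem{Brei} L. Breiman, On some limit theorems similar to the arc-sin law.
\textit{Teor. Verojatnost. i Primenen.} \textbf{10} (1965), 351--360.

\bibitem{BY} B. Bru and M. Yor, Comments on the life and mathematical legacy of
Wolfgang Doeblin. \textit{Finance Stoch.} \textbf{6} (2002), 3--47.

\bibitem{Conley} C. Conley, \textit{Isolated Invariant Sets and the Morse Index}.
Amer. Math. Soc., Providence, 1978.

\bibitem{Cs} S. Cs\"org\H{o}, A probabilistic approach to domains of partial
attraction. \textit{Adv. in Appl. Math.} \textbf{11} (1990), 282--327.

\bibitem{Doeblin} W. Doeblin, Sur l'ensemble de puissances d'une loi de
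probabilit\'e. \textit{Studia Math.} \textbf{9} (1940), 71--96.

\bibitem{Feller} W. Feller, On regular variation and local limit theorems.
\textit{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part 1
(1967), 373--388.

\bibitem{FS} J. E. Franke and J. F. Selgrade, Abstract $\omega$-limit sets, chain
recurrent sets, and basic sets for flows. \textit{Proc. Amer. Math. Soc.}
\textbf{60} (1976), 309--316.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \textit{Limit Distributions for
Sums of Independent Random Variables}. Addison-Wesley, Cambridge, Mass., 1954.

\bibitem{Griffin} P. S. Griffin, Matrix normalized sums of independent identically
distributed random vectors. \textit{Ann. Probab.} \textbf{14} (1986), 224--246.

\bibitem{JO} N. C. Jain and S. Orey, Domains of partial attraction and tightness
conditions. \textit{Ann. Probab.} \textbf{8} (1980), 584--599.

\bibitem{Kak} S. Kakutani, A proof of Beboutov's theorem. \textit{J. Differential
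Equations} \textbf{4} (1968), 194--201.

\bibitem{KM} P. Kevei and D. M. Mason, The asymptotic distribution of randomly
weighted sums and self-normalized sums. \textit{Electron. J. Probab.} \textbf{17}
(2012), no.~46, 1--21. Theorem numbers refer to arXiv:1206.4085.

\bibitem{KM16} P. Kevei and D. M. Mason, On the Breiman conjecture. \textit{Proc.
Amer. Math. Soc.} \textbf{144} (2016), 4043--4053.

\bibitem{MZ} D. M. Mason and J. Zinn, When does a randomly weighted
self-normalized sum converge in distribution? \textit{Electron. Comm. Probab.}
\textbf{10} (2005), 70--81.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, \textit{Limit Distributions
for Sums of Independent Random Vectors}. Wiley, New York, 2001.

\bibitem{MP} G. Menon and R. L. Pego, The scaling attractor and ultimate dynamics
for Smoluchowski's coagulation equations. \textit{J. Nonlinear Sci.} \textbf{18}
(2008), 143--190.

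\bibitem{Pav} V. Pavlenkov, Subsequential version of Breiman's conjecture.
arXiv:2610.29551 (2026).

\bibitem{Pruitt} W. E. Pruitt, The class of limit laws for stochastically compact
normed sums. \textit{Ann. Probab.} \textbf{11} (1983), 962--969.

\bibitem{Sato} K. Sato, \textit{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, Cambridge, 1999.

\end{thebibliography}

\end{document}
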